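# Dark Radiation and a Lower Bound on Nonstandard Higgs Decays in the E₆SSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a cosmological lower bound on the nonstandard Higgs decay rate in the exceptional supersymmetric standard model (E₆SSM). The model contains two light inert neutralinos, and the accepted way to reconcile them with LHC data is to make one or both nearly massless. We consider arbitrary complex Yukawa textures, inert charginos heavier than $1.25\,\hat f$ TeV, where $\hat f$ measures the inert Yukawa couplings, and $M_{Z'}\lesssim37$ TeV. The tree-level Boltzmann equations then imply that the two states carry at least 0.12 of the energy density of a neutrino species unless the heavier one has a mass above 180 MeV. With standard neutrino decoupling, the recent limit $\Delta N_{\rm eff}<0.107$ therefore requires ${\rm Br}(h\to\chi_2\chi_2)>1.2\times10^{-3}$. This exceeds the invisible branching ratio in the Standard Model and excludes the scenario with two massless singlinos.

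## I. Introduction

Invisible Higgs decays probe light neutral particles that are otherwise hard to produce. In the Standard Model (SM) their branching ratio is $1.06\times10^{-3}$, a hundred times below the present limit of 0.107 [1]. Extensions of the SM often allow a larger rate, but they rarely require one.

The E₆SSM [2] has an extra $U(1)_N$ gauge symmetry, broken by a singlet VEV $\langle S\rangle=s/\sqrt2$, and two inert families of Higgs-like doublets and singlets. These interact through

$$W\supset\lambda_{\alpha\beta}S(H^d_\alpha H^u_\beta)+\tilde f_{\alpha\beta}S_\alpha(H^d_\beta H_u)+f_{\alpha\beta}S_\alpha(H_dH^u_\beta),\qquad \alpha,\beta=1,2. \tag{1}$$

Two inert neutralinos, $\chi_1$ and $\chi_2$, are always light. Hall, King, Nevzorov, Pakvasa and Sher [3] found that $\chi_1$ can be the dark matter if $m_1\simeq M_Z/2$. In their benchmark scenarios the Higgs boson then decays into these states more than 95% of the time, which the LHC has excluded.

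The current solution is to take $m_1\lesssim1$ eV [4], and we adopt it. A much heavier $\chi_1$ with weak annihilation would be overproduced [5], unless it is diluted by late entropy release [6]. Hall and King [7] made both singlinos massless and obtained $N_{\rm eff}\simeq3.2$. Nevzorov and Pakvasa [8] allowed $\chi_2$ to be massive and found exotic branching ratios ranging from practically zero to 20%. They noted that it is difficult for a $\chi_2$ lighter than 100 MeV to decay before nucleosynthesis. In these scenarios the link between cosmology and Higgs decays found in [3] is lost.

Goldstein and Hill [9] have recently obtained $\Delta N_{\rm eff}<0.107$ at 95% C.L. Such limits are traditionally applied to massless fermions coupled to a $Z'$ [10], and lower bounds on dark radiation are known for portal models [11]. Here $\chi_2$ may be massive, and it can annihilate, coannihilate, scatter into $\chi_1$ or decay. We obtain a bound that is uniform in the couplings governing all of these processes, and this restores the link.

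Let $\mu_0$ be the lightest inert chargino mass, and let $\hat f^2\le1$ be the largest eigenvalue of $\sin^2\!\beta\,\tilde f\tilde f^\dagger+\cos^2\!\beta\,ff^\dagger$. We assume

$$\mu_0\ge1.25\,\hat f\ {\rm TeV},\qquad 12\ {\rm TeV}\le s\le100\ {\rm TeV}. \tag{2}$$

The benchmarks of [3] have $\hat f\lesssim0.6$. For such couplings the first condition is met by $\mu_0\ge750$ GeV, which is comparable to the LHC limits on Higgsinos decaying to a light neutralino [12]. The second condition means $4.5\ {\rm TeV}\lesssim M_{Z'}\lesssim37$ TeV.

As in [3], we work at tree level, take all scalars except the SM-like Higgs boson to be heavy, and neglect $Z_2^H$ violation. We assume radiation domination from well above 20 GeV, with no entropy release from other exotic states.

## II. Couplings and reaction rates of the light inert neutralinos

Define $\mu=\lambda s/\sqrt2$, $U=v\sin\beta\,\tilde f^T/\sqrt2$ and $V=v\cos\beta\,f^T/\sqrt2$. A normalised mass eigenstate with components $(d,u,\sigma)$ along $(\tilde H^d,\tilde H^u,\tilde S)$ satisfies

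$$\mu u+U\sigma=m\,d^*,\qquad \mu^Td+V\sigma=m\,u^*,\qquad U^Td+V^Tu=m\,\sigma^*. \tag{3}$$

The mass matrix has norm $\rho=\hat fv/\sqrt2$ on the singlino subspace, so two masses are at most $\rho$. Let $P=|\sigma|^2$. The first two equations and the third one give, respectively,

$$(\mu_0-m)\sqrt{1-P}\le\rho\sqrt P,\qquad m\sqrt P\le\rho\sqrt{1-P}.$$

Since $\mu_0\ge7.18\rho$, the light states have $m\le0.17\rho<30$ GeV and $\mu_0-m\ge7\rho$. Their $Z$ couplings relative to a neutrino are $R_{ij}=d_i^\dagger d_j-u_i^\dagger u_j$, so

$$P\ge0.98,\qquad |R_{ij}|\le0.02. \tag{4}$$

The Higgs field rescales $U$ and $V$. By the third equation in (3), its diagonal coupling is $X=|\sigma^T(U^Td+V^Tu)|/v=mP/v$, the exact form of the relation $X\simeq m/v$ of [3]. From now on $m\equiv m_2$, and

$$\Gamma(h\to\chi_2\chi_2)=\frac{m^2P^2m_h}{4\pi v^2}\left(1-\frac{4m^2}{m_h^2}\right)^{3/2}. \tag{5}$$

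At low energies, exchange of $Z$ and $Z'$ gives

$$\mathcal L=\frac{2}{v^2}\,\chi_i^\dagger\bar\sigma_\mu\chi_j\sum_f\left[R_{ij}\,g_f+\delta_{ij}\frac{v^2Q_f}{10s^2}\right]f^\dagger\bar\sigma^\mu f. \tag{6}$$

The sum runs over left-handed fields, with $g_f=T_3-q\sin^2\theta_W$. The charges are $Q_f=1$ for $Q,u^c,e^c$ and $Q_f=2$ for $L,d^c$. The effect of $Z$–$Z'$ mixing is absorbed in $R_{ij}$. The $Z'$ term matters only at high temperature, and Higgs exchange is negligible.

Let $\Sigma=\sum g_f^2$ for a set of massless fermions, and let $\sigma_0=G_F^2|R|^2\Sigma/3\pi$ with the appropriate $R_{ij}$. Electrons and neutrinos give $\Sigma_0=0.876$. The spin-averaged cross sections for $\chi_2\chi_2\to f\bar f$, $\chi_1\chi_2\to f\bar f$ and $\chi_2f\to\chi_1f$ are

$$\sigma_{22}=\sigma_0\hat s\sqrt{1-4m^2/\hat s},\qquad \sigma_{\rm co}=\sigma_0\left(\hat s+\tfrac12m^2\right),\qquad \sigma_{\rm sc}=\sigma_0\left(4\hat s+\tfrac12m^2\right). \tag{7}$$

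Here $\sigma_{\rm sc}$ includes fermions and antifermions and refers to a target density $n_0=2T^3/\pi^2$. Its opposite-helicity part is the crossed annihilation process and equals $\sigma_{\rm co}$. Its equal-helicity part adds $3\sigma_0\hat s$. In particular, $\sigma_{\rm sc}\ge3\sigma_{\rm co}$.

With $x=m/T$ and $\kappa=K_1(x)/K_2(x)$, the Boltzmann averages [13] are

$$\langle\sigma_{22}v\rangle=12\sigma_0T(2T+m\kappa),\qquad \langle\hat sv\rangle=m^2+6mT\kappa+24T^2, \tag{8}$$

where the second applies to $\chi_2$ and a massless particle.

For $m\le180$ MeV the decay channels are those of a heavy neutrino with only neutral currents [14]:

$$\Gamma_3=\frac{G_F^2|R_{12}|^2\Sigma_0m^5}{96\pi^3},\qquad \Gamma(\chi_2\to\chi_1\pi^0)=\frac{G_F^2|R_{12}|^2f_\pi^2m^3}{16\pi}\left(1-\frac{m_\pi^2}{m^2}\right)^2, \tag{9}$$

with $f_\pi=130$ MeV. The mean rest-frame energies of $\chi_1$ are $0.35m$ and $(m^2-m_\pi^2)/2m$, respectively.

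A pseudoscalar meson $\phi$ of mass $ym$ also gives resonant annihilation. Crossing and detailed balance yield

$$\langle\sigma_{22}v\rangle_\phi=\frac\pi4G_F^2|R_{22}|^2f_\phi^2\sqrt{1-\frac4{y^2}}\,\frac{y^3xK_1(xy)}{K_2^2(x)},\qquad \Gamma_{\rm co}^{\pi}\le63\,\Gamma_3\sqrt y\,(y^2-1)^2e^{-(y-1)x}. \tag{10}$$

Here $\Gamma^\pi_{\rm co}$ is the equilibrium rate of $\chi_1\chi_2\to\pi^0$ per $\chi_2$. The first formula requires $y>2$ and the second $y>1$.

## III. Dark radiation from the inert neutralinos

Throughout this section $m\le180$ MeV, and dimensionful numbers are in GeV. We use $H=1.66\sqrt{g_\rho}\,T^2/M_{\rm Pl}$ and $G_F^2M_{\rm Pl}=1.66\times10^9$, with $g_\rho$ and $g_s$ from [15].

Set $\eta=(10.75/g_s)^{1/3}$ and $r=x^2K_2(x)/2$. Let $\varphi_1$ be the energy density of $\chi_1$, and $\varphi_2$ the number density of $\chi_2$, each divided by its equilibrium value. Then

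$$N=\eta^4\varphi_1,\qquad Y=\eta^3r\varphi_2$$

are the comoving energy of $\chi_1$ and the comoving number of $\chi_2$, in units of one neutrino species.

We use the integrated Boltzmann equations with coannihilation and conversion [16], in which the distributions are taken to have thermal shape:

$$\begin{aligned}\dot N&=\eta^4\left[a_1(1-\varphi_1^2)+b_1(1-\varphi_1\varphi_2)+c_1(\varphi_2-\varphi_1)\right],\\ \dot Y&=\eta^3\left[a_2(1-\varphi_2^2)+b_2(1-\varphi_1\varphi_2)-c_2(\varphi_2-\varphi_1)\right].\end{aligned}\tag{11}$$

The non-negative coefficients $a_i$, $b_i$ and $c_i$ describe annihilation, coannihilation and conversion. For $i=2$ they are equilibrium reaction densities divided by $n_0$. For $i=1$ they carry an extra factor $\varepsilon/3T$, where $\varepsilon$ is the mean energy of $\chi_1$ in the reaction. Reactions among the $\chi_i$ alone have the form of conversions. If $m$ is too small for flavour oscillations to average out, we use the basis that diagonalises $R$.

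We first fix the initial abundance. The $Z$ term in (6) cannot cancel the $Z'$ term, because at $T=20$ GeV

$$\min_t\sum_f(Q_f+tg_f)^2=84-\frac{1.5^2}{3.65}>83.$$

Equation (8) then gives an annihilation rate of at least $0.2\,T^5/s^4$, which exceeds $10H$. Both species are therefore in equilibrium at 20 GeV. We take $g_s=87$ there, which includes the entropy of $\chi_2$, and obtain the initial value $N_0=0.0615$.

No collision term in (11) increases $\max_i|\ln\varphi_i|$. Above 3 GeV we have $r=1$ to an accuracy of 0.1%, so the expansion increases this maximum at a rate of at most $4\dot\eta/\eta$. At $T_0=3$ GeV, where the $Z$ resonance is no longer important, it follows that

$$\varphi_{1,2}\ge N_0/\eta^4,\qquad Y\ge N_0/\eta. \tag{12}$$

Our aim is to show that the total energy at $T_f=3$ MeV is at least $N_*=N_0+w$, with $w=0.06$. Define

$$z=\min(\varphi_1,\varphi_2,1),\qquad M=\eta^4z\le N.$$

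Below $T_0$ the rates satisfy

$$zb_i\le c_i\qquad\text{when }M\le N_*. \tag{13}$$

Above 141 MeV this follows from $\sigma_{\rm sc}\ge3\sigma_{\rm co}$, with quarks treated as free. The light fermions have $\Sigma=2.54$, and the heavy ones add at most 1.11 to annihilation. The energy weighting favours scattering, in which $\chi_1$ has the larger centre-of-mass energy.

Below 141 MeV we have $z\le1/3$, so $b_i\le3c_i$ suffices. By (7)–(9), the conversion rate per $\chi_2$ is at least

$$\Gamma_3\left[\kappa+64\left(\frac{4.5}{x^3}+\frac{24\kappa}{x^4}+\frac{96}{x^5}\right)\right].$$

The ratio of $\Gamma^\pi_{\rm co}$ to this rate is below 1.8, with its maximum near $x=7$, $y=1.35$. Energy weighting reduces the ratio there. The remaining annihilation channels may therefore be up to 3.6 times the $e,\nu$ rate, while their partonic value is 2.9 times that rate.

Condition (13) makes $M$ increase. If $z=\varphi_1$, the square bracket in $\dot N$ equals

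$$(a_1+b_1)(1-z^2)+(\varphi_2-z)(c_1-zb_1).$$

If $z=\varphi_2$, the square bracket in $\dot Y$ has the same form with $1\leftrightarrow2$. In that case $M=\eta Y/r$, and $\eta/r$ increases with time. If $z=1$, then $M=\eta^4$. In all cases

$$\dot M\ge(\eta^4-M)\,\gamma,\qquad \gamma=\frac{16}{\pi^3}G_F^2|R_{12}|^2\Sigma_0T^5\left(1-\frac{x^2}{16}\right)_+. \tag{14}$$

Here $\gamma$ is a lower bound on the $e,\nu$ contribution to both $b_1$ and $b_2$. It follows from (7) and the inequality $(\hat s+m^2/2)(\hat s-m^2)^2\ge\hat s^3-\frac32m^2\hat s^2$.

Thus $M\ge N_0$ at all times. If $M$ ever reaches $N_*$, it stays at or above that value and the aim is achieved. We therefore suppose that $M<N_*$ down to $T_f$.

Next we allow for the annihilation of $\chi_2$. Let $t_1$ be the time at which $x=4.5$. Before $t_1$, let $\bar Y$ be the smaller of $N_0/\eta(T_0)$ and the running minimum of $\eta^3r$. After $t_1$, define it by

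$$\frac{d}{dt}\frac1{\bar Y}=\frac{n_0}{\eta^3}\langle\sigma_{22}v\rangle. \tag{15}$$

The function $\bar Y$ never increases. When $Y<\bar Y$, the $a_2$ term and the change of $\bar Y$ together cannot decrease $Y/\bar Y$. Before $t_1$ this holds because $\varphi_2<1$. After $t_1$ it holds because the annihilation loss is quadratic in $Y$.

Now consider

$$W=M+w\min(1,Y/\bar Y),\qquad E_*=\frac{3wT}{\eta\bar Y}. \tag{16}$$

The quantity $W$ counts the energy of $\chi_1$ and assigns an energy $E_*$ to each $\chi_2$. By (12), $W\ge N_*$ at $T_0$. The values of $g_s$ give $\eta^4r\ge0.06$ for $x\le4.5$, so $E_*\le3T$ before $t_1$.

If $Y\ge\bar Y$, then $\dot W=\dot M$. If $z=\varphi_2<1$, then $\dot Y\ge0$ and $\dot W\ge\dot M$. The case $z=1$ with $Y<\bar Y$ could occur only after $t_1$, where it would imply $M>N_*$.

It remains to treat $z=\varphi_1<\varphi_2$ with $Y<\bar Y$. Writing $e=E_*/3T$, we find from (11)

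$$\dot W\ge\eta^4\left[(b_1+eb_2)(1-z\varphi_2)+(c_1-ec_2)(\varphi_2-z)\right].$$

Before $t_1$ we have $1-z\varphi_2\ge1-z$. Afterwards we use $1-z\varphi_2\ge(1-z)-z\varphi_2$. At all times $\eta^4\varphi_2\le w/(er)$. Combining the cases and integrating gives

$$W(T_f)\ge N_*+\mathcal S-\mathcal D, \tag{17}$$

$$\mathcal S=\int(\eta^4-N_*)_+\,\gamma\,dt,\qquad \mathcal D=w\sum_k\int\Gamma_k\left(1-\frac{\varepsilon_k}{E_*}\right)_+dt+w\int_{t_1}z\,\Gamma_{\rm co}\left(1+\frac{\varepsilon_{\rm co}}{E_*}\right)dt.$$

Here $k$ labels the conversion channels, and $\Gamma_k$ and $\Gamma_{\rm co}$ are equilibrium rates per $\chi_2$.

Both $\mathcal S$ and $\mathcal D$ are proportional to $|R_{12}|^2$. Any coupling that removes $\chi_2$ at late times has already produced $\chi_1$ at earlier times. A single numerical comparison therefore covers every value of $R_{12}$ and every lifetime.

To bound $\mathcal S$ we use $dt\ge-dT/(HT)$ and the nodes $T=50,100,141,158,251$ MeV. On each interval we evaluate $\eta^4$ and $g_\rho$ at the upper end, where

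$$\eta^4=0.534,\ 0.366,\ 0.283,\ 0.148,\qquad g_\rho=17.6,\ 24.1,\ 29.8,\ 47.8.$$

The smallest result is obtained for $m=180$ MeV:

$$\mathcal S\ge4.52\times10^8\,(1.87+2.58+1.02+1.44)\times10^{-5}\,|R_{12}|^2>3.1\times10^4\,|R_{12}|^2. \tag{18}$$

To bound $\mathcal D$ we first need $\bar Y$. After $t_1$ the temperature is below 40 MeV. The usual freeze-out factor $g_*^{1/2}$ [13] is then below 4.1, and (15) becomes

$$\frac1{\bar Y}\le12.9+0.0466\,M_{\rm Pl}\,m\int_{4.5}^x\langle\sigma_{22}v\rangle\frac{dx}{x^2}. \tag{19}$$

With $|R_{22}|\le0.02$ there are three contributions to the integral term.

- The continuum gives at most $1160\,\Sigma m^3\le10.8$, where we take $\Sigma\le1.6$. Leptons supply 1.0 of this. Pion pairs supply $0.145R_{\pi\pi}$, where the measured ratio $R_{\pi\pi}$ is below 2.4 for $\sqrt{\hat s}<0.65$ GeV and below 10 at the $\rho$ peak. Less than 15% of the thermal weight lies above 0.65 GeV.
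- The helicity-suppressed muon channel has $\sigma v\le G_F^2|R_{22}|^2m_\mu^2/4\pi$ and gives at most 1.1.
- A pseudoscalar pole with $\delta=y-2>0$ gives, by (10), at most

$$1.94\times10^4f_\phi^2m_\phi\sqrt{\delta(2+\delta)(4+\delta)}\int_{4.5}^x\frac{e^{-\delta x}}{\sqrt x}\,dx.$$

For the $\eta$ meson, with $f_\phi=82$ MeV, the pole term is below 1.1. Hence

$$1/\bar Y\le26,\qquad E_*\le5.1\,T\qquad(m>m_\pi/2). \tag{20}$$

For $m\le m_\pi/2$ the $\pi^0$ pole contributes, while $g_*^{1/2}\le3.4$ and the other terms total less than 12. Using $\sqrt{\delta(2+\delta)(4+\delta)}\,e^{-\delta x}\le1.27/\sqrt x$, we obtain

$$1/\bar Y\le12+47\ln(x/4.5)\le x/0.18\qquad(m\le m_\pi/2). \tag{21}$$

We can now evaluate the losses, using $t\simeq1/(2h_0T^2)$ with $h_0=4.46\times10^{-19}$.

For $m\le m_\pi$ the decay loss is at most $w\Gamma_3t_f$, where $t_f=1.25\times10^{23}$. For $m>m_\pi$, Eq. (20) bounds the loss in each decay channel by

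$$w\,\Gamma_k\,\frac{5.1^2}{6h_0\varepsilon_k^2},$$

with the widths and energies given in (9) and just below it.

Scatterings have $\varepsilon\ge3T$. Indeed, by detailed balance $\varepsilon$ is the mean energy absorbed in the inverse reaction, whose rate grows with energy. They therefore cause no loss before $t_1$. After $t_1$, Eqs. (7) and (8) give for electrons and neutrinos

$$\int\Gamma_{\rm sc}\,dt\le1.7\times10^7m^3|R_{12}|^2,\qquad \int\Gamma_{\rm co}\,dt\le4.7\times10^6m^3|R_{12}|^2.$$

We increase these by 20% and 50%, respectively, to allow for muons and charged pions. The muon coupling is only 14% of $\Sigma_0$, and both species are suppressed by their masses. For $m>m_\pi$ the scattering loss carries the factor $1-3/5.1$.

For $m<m_\pi$, Eq. (10) adds $\int\Gamma^\pi_{\rm co}\,dt\le5.5\times10^4|R_{12}|^2$. After $t_1$ we also have $z\le0.163$ and $E_*\ge1.8T$, so the factor $1+\varepsilon_{\rm co}/E_*$ averages to less than 4. Table 1 collects the results.

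**Table 1.** Upper bounds on the losses, compared with the lower bound on the gain, in units of $10^4|R_{12}|^2$.

| | $m\le135$ MeV | $135<m\le180$ MeV |
|---|---|---|
| Three-body decay | 1.35 | 0.12 |
| $\chi_2\to\chi_1\pi^0$ | 0 | 1.93 |
| Scattering | 0.31 | 0.30 |
| Coannihilation | 0.29 | 0.17 |
| Total loss $\mathcal D$ | 1.95 | 2.52 |
| Gain $\mathcal S$ | 3.1 | 3.1 |

In both ranges $\mathcal S\ge\mathcal D$, so $W(T_f)\ge N_*$.

Finally, at $T_f$ a surviving $\chi_2$ has mean energy at least $E_*$. Before $t_1$ this follows from $E_*\le3T$. After $t_1$, Eqs. (20) and (21) give $E_*\le m$. The true energy density is therefore at least $W$, and

$$\boxed{\ \frac{\rho_{\chi_1}+\rho_{\chi_2}}{\rho_{\text{one }\nu}}\bigg|_{T=3\ {\rm MeV}}\ge0.12\qquad\text{for every }m_2\le180\ {\rm MeV}.\ }\tag{22}$$

## IV. Exotic Higgs decays and $N_{\rm eff}$

With standard neutrino decoupling, the energy density (22) is a contribution to $\Delta N_{\rm eff}$. It exceeds the 95% C.L. limit of 0.107, as well as the limit of 0.091 obtained without baryon acoustic oscillation data [9]. It does not reach the weaker limit of about 0.13 based on Planck and the light elements alone [17]. We take masses in the eV range not to relax these limits.

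At the confidence level of [9], it follows that $m_2>180$ MeV. The width (5) increases with $m_2$ over the whole range $m_2<30$ GeV. Using $P\ge0.98$ and $\Gamma_h^{\rm SM}=4.1$ MeV, we obtain

$$\boxed{\ {\rm Br}(h\to\chi_2\chi_2)>1.2\times10^{-3}\ }\tag{23}$$

for every Yukawa texture satisfying (2). The scenario of [7] has $\hat f=0$, so it is excluded for any chargino mass when $M_{Z'}\lesssim37$ TeV. Independently of the present data, the result says that the model must give either $\Delta N_{\rm eff}\ge0.12$ or the branching ratio (23).

The derivation has four limitations.

1. Equations (11) use Boltzmann statistics, thermal shapes and estimates of the hadronic rates. They omit the heating of cold singlinos by elastic scattering, which would raise the bound. They also omit the entropy released by $\chi_2$ decays. Since $\chi_1$ takes at least 18% of the decay energy on average, this lowers (22) by less than 5%.

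2. For $m_2$ within a few MeV below $m_\pi/2$, early kinetic decoupling can enhance resonant annihilation [18]. A rough estimate gives a factor of two at $T_f$. In this narrow interval, (22) may therefore require $|R_{22}|\lesssim0.014$.

3. Loop effects are not included. Textures in which $\chi_2\to\chi_1\gamma$ dominates are not covered.

4. Decays during neutrino decoupling also change the neutrino contribution to $N_{\rm eff}$ [19], which we have not computed. Below $m_\pi$, 91% of the decay energy goes into $\chi_1$ and neutrinos, so we expect no cancellation. Above $m_\pi$, photons from $\pi^0$ decays could offset (22) for special lifetimes. If that possibility is admitted, the bounds become $m_2>135$ MeV and ${\rm Br}>7\times10^{-4}$.

The region above the bound appears to be viable. As an illustration, take $\tan\beta=1.5$, $s=40$ TeV, both inert charginos at 800 GeV, and

$$\tilde f_{21}=0.6,\qquad \tilde f_{22}=0.1,\qquad \tilde f_{12}=0.01,\qquad f_{21}=0.048,$$

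with all other entries of $f$ and $\tilde f$ zero. Equation (3) gives $m_1=0$, $m_2\simeq1$ GeV, $|R_{22}|\simeq0.012$ and $|R_{12}|\simeq3\times10^{-5}$. The exotic branching ratio is about 4%. Here $\chi_1$ decouples near 2 GeV, while $\chi_2$ annihilates down to $Y\sim10^{-3}$ and decays in about $10^{-2}$ s. This suggests $\Delta N_{\rm eff}\approx0.09$, although that figure is only an estimate.

When $\chi_2$ escapes the detector, as it does in this example, the LHC limit [1] and Eq. (5) require $m_2\lesssim1.8$ GeV. The second inert neutralino is then confined to the decade between 0.18 and 1.8 GeV. Throughout this range the invisible branching ratio of the Higgs boson is at least $2.3\times10^{-3}$, more than twice its SM value. This is above the limit of $1.5\times10^{-3}$ projected for the FCC-ee [20], so a Higgs factory could probe the entire remaining window.

## References

[1] ATLAS Collaboration, Phys. Lett. B 842 (2023) 137963, arXiv:2301.10731.

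[2] S. F. King, S. Moretti and R. Nevzorov, Phys. Rev. D 73 (2006) 035009.

[3] J. P. Hall, S. F. King, R. Nevzorov, S. Pakvasa and M. Sher, *Nonstandard Higgs Decays and Dark Matter in the E₆SSM* (2011); Phys. Rev. D 83 (2011) 075013.

[4] R. Nevzorov, arXiv:1205.5967; M. G. Belyakova and R. B. Nevzorov, arXiv:2605.15316.

[5] R. Cowsik and J. McClelland, Phys. Rev. Lett. 29 (1972) 669; B. W. Lee and S. Weinberg, Phys. Rev. Lett. 39 (1977) 165.

[6] S. F. King and A. Merle, arXiv:1205.0551.

[7] J. P. Hall and S. F. King, JHEP 06 (2011) 006, arXiv:1104.2259.

[8] R. Nevzorov and S. Pakvasa, arXiv:1308.1021.

[9] S. Goldstein and J. C. Hill, arXiv:2603.13226.

[10] G. Steigman, K. A. Olive and D. N. Schramm, Phys. Rev. Lett. 43 (1979) 239; A. Solaguren-Beascoa and M. C. Gonzalez-Garcia, arXiv:1210.6350.

[11] P. Adshead, P. Ralegankar and J. Shelton, arXiv:2206.13530.

[12] CMS Collaboration, arXiv:2402.01888.

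[13] P. Gondolo and G. Gelmini, Nucl. Phys. B 360 (1991) 145.

[14] K. Bondarenko, A. Boyarsky, D. Gorbunov and O. Ruchayskiy, arXiv:1805.08567.

[15] S. Borsanyi et al., Nature 539 (2016) 69, arXiv:1606.07494.

[16] K. Griest and D. Seckel, Phys. Rev. D 43 (1991) 3191; R. T. D'Agnolo, D. Pappadopulo and J. T. Ruderman, arXiv:1705.08450; M. Garny, J. Heisig, B. Lülf and S. Vogl, arXiv:1705.09292.

[17] T.-H. Yeh et al., arXiv:2601.22239.

[18] T. Binder, T. Bringmann, M. Gustafsson and A. Hryczuk, arXiv:1706.07433.

[19] A. Boyarsky, M. Ovchynnikov, N. Sabti and V. Syvolap, arXiv:2103.09831.

[20] A. Desai and P. Jackson, arXiv:2605.13180.
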